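\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\title{Vertex merging on convex polyhedra with an acyclic slit graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alexandrov's vertex merging replaces two vertices of a convex polyhedron by one, by cutting along a geodesic arc and inserting two triangles.
O'Rourke and V\^{\i}lcu asked in \cite{reshaping} whether every convex polyhedron can be reduced in this way to a doubly covered triangle or an isosceles tetrahedron, with cuts that form no cycle on the original surface.
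We prove that it can.
The final surface can moreover be unfolded so as to give a net of the original polyhedron.
In \cite{reshaping} a net was obtained from vertex merging only assuming a conjecture on quasigeodesics.
\end{abstract}

\section{Introduction}

A basic problem about convex polyhedra is to cut the surface open and lay it on a simpler surface, in one piece and without overlaps.
When the simpler surface is the plane, the result is called a net.

A natural way of simplifying a polyhedron is \emph{vertex merging}, introduced by Alexandrov (see \cite[p.~240]{alexandrov}).
One cuts along a geodesic arc joining two vertices whose curvatures add up to less than $2\pi$, and inserts two triangles which flatten both vertices and create a single new one.
The same operation appears in Thurston's description of collisions of cone points in \cite{thurston}.
It can be repeated until one reaches a doubly covered triangle or an isosceles tetrahedron, and such a sequence of mergings is called a reduction.
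The original surface then lies inside the final one, cut along a graph called the slit graph.
Later cuts may cross earlier ones, so the surface may fall into many pieces.
It stays in one piece exactly when the slit graph has no cycle.

O'Rourke and V\^{\i}lcu study these processes in the second part of their monograph \cite{reshaping}.
They ask whether every convex polyhedron has a reduction whose slit graph has no cycle (Open Problem 18.9).
Towards an answer, they divide the polyhedron into two halves along a simple closed quasigeodesic and show that merging in a spiral order does not disconnect either half.
Their final aim is a net, which they obtain assuming a conjecture about quasigeodesics.

In this paper we will answer the question affirmatively, and we will obtain the net with no assumption.
More precisely, every convex polyhedron other than an isosceles tetrahedron reduces to a doubly covered triangle with a slit graph made of three disjoint trees.
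The triangle has a net in which the original surface is still connected.
This is Theorem \ref{main}.
Throughout, a merging is made along a simple geodesic arc, which is not required to be a shortest path.

Section \ref{cone} contains the definitions.
In Sections \ref{rays} and \ref{merging} we work on unbounded surfaces which coincide with a cone outside a compact set.
The main idea is to choose the mergings in reverse order, starting from the last one.
We follow a shortest path coming from infinity until it stops being shortest.
At that point it meets either a vertex or a second such path, and this divides the vertices into two groups.
Each group is merged by induction, and the last merging joins the two results.
The induction works because the cuts can always be kept away from one prescribed path to infinity, along which the next cut will arrive.

In Section \ref{cells} we return to closed surfaces.
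A single geodesic, extended in both directions until it runs into itself, divides the polyhedron into three convex discs, each of curvature less than $2\pi$.
The previous construction merges the vertices of each disc into one.
In Section \ref{mainthm} we put the three discs together and unfold the result.
The last section compares our construction with the earlier ones.

\section{Cone metrics and vertex merging}\label{cone}

In this section we will fix the terminology.
More details can be found in \cite{alexandrov} and \cite{reshaping}.

\subsection{Definitions}

For $0<\Theta<2\pi$, let $C_\Theta$ be the Euclidean cone of angle $\Theta$.
We write $\rho$ for the distance from its apex, and we call the half-lines starting at the apex \emph{generators}.

A \emph{convex cone surface} is a surface with a complete metric which is locally Euclidean except at finitely many points, the \emph{vertices}, where it is modelled on the apex of some $C_\Theta$.
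The \emph{curvature} of such a vertex is $2\pi-\Theta$.
By Alexandrov's theorem, the convex cone surfaces homeomorphic to the sphere are exactly the surfaces of convex polyhedra, including doubly covered convex polygons.
We will simply call them \emph{convex polyhedra}.
Their curvatures add up to $4\pi$.

A \emph{geodesic} is a locally shortest path.
It may end at a vertex, but it never passes through one.
A \emph{geodesic arc} is a compact geodesic without self-intersections.
By an isometric embedding we mean an injective local isometry.
If $T$ is a tree on a convex polyhedron $P$ containing all the vertices, then $P\setminus T$ is a flat open disc and can be developed into the plane.
We say that $P\setminus T$ is a \emph{net} when the developing map is injective.

\subsection{Merging two vertices}

Let $\sigma$ be a geodesic arc joining two distinct vertices of curvatures $\omega_1$ and $\omega_2$, with $\omega_1+\omega_2<2\pi$.
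Take two copies of the triangle with base as long as $\sigma$ and base angles $\omega_1/2$ and $\omega_2/2$, and glue them along their lateral sides.
We call the result a \emph{patch}.
Now cut the surface along $\sigma$ and glue the two bases to the two sides of the cut.
The ends of $\sigma$ become flat points and the apex of the patch is a new vertex, of curvature $\omega_1+\omega_2$.
This is the \emph{merging} along $\sigma$.
Note that every point of the patch is joined to the new vertex by a geodesic inside the patch.

A convex polyhedron is \emph{irreducible} if no merging is possible.
If there are $n\geq4$ vertices, the two smallest curvatures add up to at most $8\pi/n$.
So an irreducible polyhedron either has three vertices, and is a doubly covered triangle, or has four vertices of curvature $\pi$.
In the second case it is called an \emph{isosceles tetrahedron}; this includes the doubly covered rectangles.
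A \emph{reduction} is a sequence of mergings ending in an irreducible polyhedron.

\subsection{The slit graph}

Consider surfaces $S=S_0,S_1,\dots,S_k$, where $S_j$ is obtained by merging along an arc $\sigma_j\subset S_{j-1}$.
Let $U_0$ be $S$ without its vertices and put $U_j=U_{j-1}\setminus\sigma_j$.
Each $U_j$ is an open subset both of $S$ and of $S_j$.
We call $U=U_k$ the \emph{uncut part} and
\[
\Lambda=S\setminus U
\]
the \emph{slit graph}.
It consists of the vertices of $S$ and of the points of $S$ which are cut at some stage.
A single point counts as a tree.
The \emph{trace} of a set $A\subset S_k$ is $A\cap U$, regarded as a subset of $S$.

\begin{rk}\label{local}
Suppose that $\Lambda$ is contained in an open set $D\subset S$.
Then no $\sigma_j$ meets $S\setminus D$, so each of them lies in the union of $D$ and the earlier patches.
The same mergings can therefore be made on any convex cone surface containing an isometric copy of $D$, and they cut the same points of $D$.
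Mergings made in this way in disjoint open sets do not interfere with each other.
\end{rk}

\section{Open surfaces and their rays}\label{rays}

In this section we will introduce the surfaces on which the induction takes place and study their shortest paths to infinity.

\begin{defin}
An \emph{open surface} is a convex cone surface $M$, homeomorphic to the plane, in which the complement of a closed disc is isometric to a region $\{\rho>\rho_0\}$ of some $C_\Theta$.
This region is the \emph{end} of $M$.
\end{defin}

By the Gauss--Bonnet formula the total curvature of $M$ is $2\pi-\Theta$, which lies in $(0,2\pi)$.
If $M$ has only one vertex, then it is the cone $C_\Theta$.
In that case the generators of the end lie on generators from the vertex, because both families point away from the centre of the rotation obtained by developing a loop around the end.

For $x\in M$, take $t>\rho_0$ so large that the circle $\{\rho=t\}$ surrounds $x$ and put
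\[
r(x)=t-\operatorname{dist}\big(x,\{\rho=t\}\big).
\]
This does not depend on $t$.
The function $r$ is $1$-Lipschitz, bounded below and equal to $\rho$ on the end.
A \emph{ray} from $x$ is a unit speed path $\gamma\colon[0,\infty)\to M$ such that $\gamma(0)=x$ and
\[
r(\gamma(\tau))=r(x)+\tau\qquad\text{for all }\tau\geq0.
\]
We will use the following facts, which come directly from the definition.
\begin{itemize}
\item A ray is a shortest path between any two of its points, and in the end it follows a generator. A limit of rays is a ray.
\item There is a ray from every point: take a shortest path to a large circle and continue along a generator.
\item Two distinct rays from $x$ meet only at $x$. Otherwise, by switching from one to the other at a second common point, we would get a shortest path with a corner.
\item Every ray lies in a unique \emph{maximal} ray, obtained by extending it backwards for as long as it remains a ray.
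\end{itemize}
The initial point of a maximal ray will be called its \emph{foot}.

A thin neighbourhood of a ray $\gamma$ can be developed in the plane so that the generators of the end lie on half-lines from the origin.
(If $\gamma(0)$ is a vertex, we only take a narrow sector there.)
In this development $\gamma(\tau)$ goes to $\big(r(\gamma(0))+\tau\big)e$, for some unit vector $e$.

\begin{lemma}\label{positive}
If $M$ has at least two vertices, then $r>0$ everywhere.
\end{lemma}

\begin{proof}
Otherwise $r(x)=0$ for some $x$.
Let $\gamma$ be a ray from $x$.
In the development along $\gamma$ the point $x$ goes to the origin.
Hence the geodesics from $x$ with direction close to that of $\gamma$ eventually follow generators, with $\rho$ equal to the length travelled.
Since $r$ is $1$-Lipschitz, they are rays.

The set of directions of rays at $x$ is therefore open.
It is also closed and non-empty, so every direction at $x$ is the direction of a ray.
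A shortest path from $x$ to a vertex different from $x$ then extends to a ray passing through that vertex, which is impossible.
\end{proof}

\begin{lemma}\label{foot}
Let $R$ be a ray from a point $q$ which is not a vertex.
If $R$ is the only ray from $q$, then it is not maximal.
\end{lemma}

\begin{proof}
Extend $R$ backwards as a geodesic by a small length $\varepsilon$, to a point $q_\varepsilon$, and let $\gamma_\varepsilon$ be a ray from $q_\varepsilon$.
Since $R$ is the only ray from $q$, the rays $\gamma_\varepsilon$ converge to $R$ on compact intervals as $\varepsilon\to0$.
So for small $\varepsilon$ the ray $\gamma_\varepsilon$ stays in a thin flat neighbourhood of $R$ until it reaches the end.
There it follows a generator, hence it develops into a line through the origin.
This line contains the image $(r(q)-\varepsilon)e$ of $q_\varepsilon$, which we may assume is not the origin.
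It is therefore the line of $R$, and $\gamma_\varepsilon$ contains $R$.
\end{proof}

\section{Merging on an open surface}\label{merging}

In this section we will merge all the vertices of an open surface, with cuts that form a tree and avoid a given ray.
In the first two subsections $M$ has at least two vertices, $R$ is a maximal ray with foot $q$, and $r_0=r(q)$.
By Lemma \ref{positive} we have $r_0>0$.

\subsection{Splitting along rays}\label{split}

There are two cases.
\begin{enumerate}
\item[(i)] The foot $q$ is not a vertex.
By Lemma \ref{foot} there is a second ray $R'$ from $q$.
We cut $M$ along $R\cup R'$ and obtain two \emph{pieces}.
\item[(ii)] The foot $q$ is a vertex.
We cut $M$ along $R$ and obtain one piece.
\end{enumerate}

Let $X$ be a piece.
It is homeomorphic to a closed half-plane, and its boundary consists of two copies of rays, $R_+$ and $R_-$.
They meet at $q$ with an angle $\alpha\in(0,2\pi)$.
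The part of $X$ in the end is a sector of angle $\theta$, with $0<\theta\leq\Theta<2\pi$.
Let $\kappa$ be the total curvature of the vertices in the interior of $X$.
The Gauss--Bonnet formula, applied to the part of $X$ inside a large circle, gives
\begin{equation}\label{gb}
\kappa=\alpha-\theta.
\end{equation}

We identify the part of $X$ in the end with
\begin{equation}\label{sector}
\{z\in\C \colon |z|>\rho_0,\ |\arg z|\leq\theta/2\}.
\end{equation}
If we continue this development along $R_+$ or along $R_-$, the point $q$ goes respectively to
\[
q_+=r_0e^{i\theta/2}\qquad\text{or}\qquad q_-=r_0e^{-i\theta/2}.
\]
These two points are distinct.
If $X$ had no interior vertex, the development would extend to a single-valued map on the simply connected surface $X$, and they would coincide.
So every piece has an interior vertex, and $0<\kappa<2\pi$.
In both cases it follows that each piece has fewer interior vertices than $M$ has vertices.

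\subsection{Completing a piece}

Let $W$ be a closed Euclidean sector of angle $2\pi-\alpha$.
Glue its two sides to $R_+$ and $R_-$ and call the result $M_X$.
This is a convex cone surface homeomorphic to the plane.
Its vertices are the interior vertices of $X$; in particular $q$ is a flat point of $M_X$.
Let $B$ be the bisector of $W$.
It divides $W$ into two closed sectors $W_+$ and $W_-$, adjacent to $R_+$ and $R_-$.
Each has angle $\pi-\alpha/2<\pi$.

The following lemma is what allows us to iterate the construction.

\begin{lemma}\label{bisector}
The surface $M_X$ is an open surface, and $B$ is its only ray from $q$.
\end{lemma}

\begin{proof}
We extend the development \eqref{sector} across $R_+$ and $R_-$.
By \eqref{gb}, $W_+$ goes to the sector with apex $q_+$ between the directions $\theta/2$ and $\pi-\kappa/2$, and $W_-$ goes to its complex conjugate.
The lines containing the two images of $B$ meet at a real point $c$.
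We have
\begin{equation}\label{centre}
q_+=c+se^{i(\pi-\kappa/2)},\qquad
s=r_0\frac{\sin(\theta/2)}{\sin(\kappa/2)}>0,\qquad
c=r_0\frac{\sin(\alpha/2)}{\sin(\kappa/2)}>0.
\end{equation}
So, outside a compact set, $M_X$ is the sector $|\arg(z-c)|\leq\pi-\kappa/2$ with its two sides identified by a rotation about $c$.
Hence $M_X$ is an open surface, with cone angle $2\pi-\kappa$.

Let $r_X$ be the function of Section \ref{rays} for $M_X$.
Far away it equals $|z-c|$.
At distance $\tau$ from $q$ along $B$ we have $|z-c|=s+\tau$, so
\begin{equation}\label{lower}
r_X(q)\geq s.
\end{equation}

Now let $\gamma$ be any ray of $M_X$ from $q$.
If it starts into $W_\pm$, then it is a straight half-line in that sector.
It eventually follows a generator, so its line passes through $c$ as well as through $q_\pm$.
This means that $\gamma=B$.

Suppose instead that $\gamma$ starts into the interior of $X$.
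We claim that it stays there.
If not, let $p\in R_\pm$ be the first point where it returns to the boundary of $X$.
Since $R_\pm$ is a shortest path in $M$, its part from $q$ to $p$ is no longer than the part of $\gamma$ from $q$ to $p$.
Replacing the latter by the former gives a second ray of $M_X$ from $q$ which meets $\gamma$ at $p$.
This is impossible, and the claim follows.

For large $\tau$ the point $\gamma(\tau)$ is therefore a point $z(\tau)$ of \eqref{sector}, moving on a half-line of direction $e^{i\phi}$ with $|\phi|\leq\theta/2$.
As $\gamma$ is a ray of $M_X$ and also a path in $M$, we have
\[
|z(\tau)-c|=r_X(q)+\tau,\qquad |z(\tau)|\leq r_0+\tau.
\]
Moreover $|z(\tau)-c|-|z(\tau)|$ tends to $-c\cos\phi$.
Using $c>0$, $\theta/2<\pi$ and \eqref{centre}, we get
\[
r_X(q)\leq r_0-c\cos\phi\leq r_0-c\cos\frac\theta2
=\re\big((q_+-c)e^{-i\theta/2}\big)
=s\cos\Big(\pi-\frac\alpha2\Big)<s.
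\]
This contradicts \eqref{lower}.
Since there is at least one ray from $q$, the lemma is proved.
\end{proof}

\subsection{The slit tree}

We can now carry out the induction.
Property (b) below will be used to keep the cuts inside a given region, and property (c) provides the arc for the next merging.

\begin{prop}\label{tree}
Let $M$ be an open surface with $n$ vertices and let $R$ be a maximal ray with foot $q$.
Then there is a sequence of $n-1$ mergings turning $M$ into a cone, with slit graph $\Lambda$, such that:
\begin{enumerate}
\item[\emph{(a)}] $\Lambda$ is a tree made of at most $2n-2$ geodesic arcs, and $\Lambda\cap R=\{q\}$;
\item[\emph{(b)}] every point of $\Lambda$ which is not a vertex of $M$ is an interior point of a geodesic arc contained in $\Lambda$;
\item[\emph{(c)}] $R\setminus\{q\}$ is the trace of a generator of the final cone.
\end{enumerate}
\end{prop}

\begin{proof}
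If $n=1$, then $M$ is a cone, $R$ is a generator and $\Lambda=\{q\}$.
Assume that $n\geq2$ and split $M$ as in Section \ref{split}.

Let $X$ be a piece.
By Lemmas \ref{bisector} and \ref{foot}, the bisector $B$ is properly contained in a maximal ray $R_X$ of $M_X$.
Let $q_X\neq q$ be its foot and let $e_X$ be the arc of $R_X$ between $q$ and $q_X$.
This arc leaves $q$ in the direction opposite to $B$, so it bisects the angle of $X$.
We apply the inductive hypothesis to $M_X$ and $R_X$, and call the slit graph $\Lambda_X$.
By (a),
\[
\Gamma_X=\Lambda_X\cup e_X
\]
is a tree, it meets $B$ only at $q$, and $q\notin\Lambda_X$.
By (b), every point of $\Gamma_X$ other than $q$ and the vertices of $M_X$ is interior to a geodesic arc in $\Gamma_X$.

We claim that
\begin{equation}\label{avoid}
\Gamma_X\cap W=\{q\}.
\end{equation}
By symmetry it is enough to show that $E=(\Gamma_X\cap W_+)\setminus\{q\}$ is empty.
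Near $q$ the tree $\Gamma_X$ coincides with $e_X$, so $E$ is compact.
Choose Cartesian coordinates $(u,h)$ on $W_+$ in which $R_+$ is the positive $u$-axis.
As the angle of $W_+$ is less than $\pi$, we may assume that $h>0$ on the rest of $W_+$.
Suppose that $E$ is not empty.
Among its points with largest $h$, let $p$ be the one with largest $u$.
Since $p\notin B$, the coordinates extend to a flat neighbourhood of $p$ in $M_X$, in which $W_+$ is the set $\{h\geq0\}$.
Take a short segment of $\Gamma_X$ with $p$ in its interior.
If $h$ is not constant on it, then it contains points of $E$ with larger $h$.
If $h$ is constant on it, then it contains points of $E$ with the same $h$ and larger $u$.
Both are impossible, and this proves \eqref{avoid}.

In particular $\Lambda_X$ lies in the interior of $X$.
By Remark \ref{local} we can make the mergings of $M_X$ inside $M$.
They replace the interior vertices of $X$ by a single vertex $w_X$.
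By (c), the cone obtained from $M_X$ has a generator with trace $R_X\setminus\{q_X\}$.
Let $\sigma_X$ be the part of this generator between $w_X$ and $q$.
Its trace is $e_X\setminus\{q_X\}$.
Since $W$ is uncut, \eqref{avoid} shows that $\sigma_X$ meets $W$ only at $q$.
So $\sigma_X$ is also a geodesic arc in the surface obtained from $M$, and it meets the boundary of the piece only at $q$, where it bisects the angle.

We do this for each piece, after which two vertices remain.
In case (i), call the pieces $X$ and $Y$.
Their angles at $q$ add up to $2\pi$, so the two bisectors are opposite and $\sigma=\sigma_X\cup\sigma_Y$ is a geodesic arc from $w_X$ to $w_Y$.
In case (ii), $\sigma=\sigma_X$ is a geodesic arc from $w_X$ to the vertex $q$.
The two remaining curvatures add up to $2\pi-\Theta<2\pi$, so we can merge along $\sigma$.
The result is an open surface with one vertex, hence a cone.

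The slit graph is $\Lambda=\Gamma_X\cup\Gamma_Y$ in case (i) and $\Lambda=\Gamma_X$ in case (ii).
By \eqref{avoid}, the trees $\Gamma_X$ and $\Gamma_Y$ meet each other and $R$ only at $q$.
The last merging has added at most two arcs, so (a) holds.
We have already checked (b) at all points except $q$.
This point is interior to $e_X\cup e_Y$ in case (i), and it is a vertex in case (ii).

Finally, $R\setminus\{q\}$ is uncut, so it is still a geodesic in the final cone.
It follows a generator $G$ in the end, hence it is contained in $G$.
As $q$ lies on $\sigma$, this part of $G$ begins at a boundary point of the last patch.
That point is joined to the apex by a geodesic inside the patch, which must be the remaining part of $G$.
The patch is disjoint from the uncut part, and so (c) holds.
\end{proof}

\section{Cells}\label{cells}

In this section we will apply Proposition \ref{tree} to convex discs, and then divide a convex polyhedron into three such discs.

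\subsection{Merging inside a cell}

\begin{defin}
A \emph{cell} is a closed disc $K$ with a convex cone metric, whose boundary is a geodesic polygon with all angles at most $\pi$.
We require that $K$ has at least one interior vertex and at least one \emph{corner}, that is, a boundary point with angle less than $\pi$.
Corners are not counted as vertices.
The geodesics between consecutive corners are the \emph{sides}.
\end{defin}

If the corners have angles $\beta_j$ and $\Theta=\sum_j(\pi-\beta_j)$, then the total curvature of $K$ is $2\pi-\Theta$.
Hence $0<\Theta<2\pi$.

Glue to each side of $K$ a perpendicular half-strip, and fill the gap at each corner with a sector of angle $\pi-\beta_j$.
We call the added part the \emph{collar} and the resulting surface $M_K$.
It has the same vertices as $K$.
Let $d$ be the distance from $K$.
Along a geodesic in the interior of the collar the function $d$ is convex, since it is of class $C^1$ and convex on each strip and each sector.

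\begin{lemma}\label{collar}
The surface $M_K$ is an open surface.
A geodesic starting in the interior of $K$ meets $\partial K$ at most once.
\end{lemma}

\begin{proof}
Develop the universal cover of the collar in the plane.
Its points go to $p+d\nu$, where $p$ is on the developed boundary of $K$ and $\nu$ is an outer unit normal at $p$.
Going once around the collar turns $\nu$ by $\Theta$, so it acts as a rotation by $\Theta$, whose centre we take as the origin.
In particular the developed boundary is bounded.
So there is $d_0$ such that, for $d\geq d_0$, the vector $p+d\nu$ makes an acute angle with $\nu$.
Its argument then also increases by exactly $\Theta$ in one turn.
Polar coordinates give a proper local isometry from $\{d\geq d_0\}$ to $C_\Theta$, under which each level curve of $d$ winds once around the apex.
Over $\{\rho>\rho_0\}$, with $\rho_0$ large, this is a connected covering of degree one, hence an isometry.

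A geodesic reaching $\partial K$ from the interior cannot be tangent to a side.
Whether it arrives at a side or at a corner, it continues into the interior of the collar.
From there on $d$ is increasing, by convexity, so the geodesic does not return.
\end{proof}

\begin{prop}\label{cell}
Let $K$ be a cell with $n$ vertices and let $y\in\partial K$.
There is a sequence of $n-1$ mergings in the interior of $K$ turning it into a cell $K^*$ with a single vertex $w$, such that:
\begin{enumerate}
\item[\emph{(a)}] the slit graph $\Lambda$ is a tree in the interior of $K$, made of at most $2n-2$ geodesic arcs;
\item[\emph{(b)}] there is a geodesic arc $g\subset K^*$ from $w$ to $y$, meeting the boundary only at $y$, whose trace is a single half-open arc running from $y$ to a point of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be a maximal ray of $M_K$ containing $y$, and apply Proposition \ref{tree}.

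Suppose that $\Lambda$ meets the closed collar.
Let $d_1\geq0$ be the maximum of $d$ on $\Lambda$ and let $L$ be the boundary of the region $\{d\leq d_1\}$.
This region contains $\Lambda$ and is locally convex.
The closed curve $L$ consists of straight pieces separated by circular arcs, or by corners if $d_1=0$.
By Proposition \ref{tree}(b), each point of $\Lambda\cap L$ is interior to a segment of $\Lambda$.
This segment cannot leave the region, so it lies in a straight piece of $L$.
Hence $\Lambda\cap L$ is non-empty, open and closed in $L$, and misses the arcs or corners.
This is a contradiction, so (a) holds, and the mergings take place in the interior of $K$ by Remark \ref{local}.

The foot of $R$ is on $\Lambda$, so by Lemma \ref{collar} the ray $R$ meets $\partial K$ only at $y$.
For $g$ we take the part between $w$ and $y$ of the generator given by Proposition \ref{tree}(c).
\end{proof}

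\begin{rk}\label{fan}
The cell $K^*$ lies on a cone with apex $w$, and by Lemma \ref{collar} each generator meets its boundary exactly once.
So the generators to the corners divide $K^*$ into Euclidean triangles, one for each side.
We will need two cases.

If $K^*$ has one corner, of angle $\beta$, then cutting along the generator to it gives an isosceles triangle with base angles $\beta/2$.

If $K^*$ has two corners and we cut along the generator to one of them, we get two triangles joined along the generator to the other.
They unfold without overlap inside the convex sector spanned by the two sides at this other corner.
\end{rk}

\subsection{Three cells from one geodesic}\label{three}

We will use the following result of Itoh, Rouyer and V\^{\i}lcu.

\begin{theo}[{\cite[Theorems 1 and 2]{dense}}]\label{simple}
If a convex polyhedron contains an injective unit speed geodesic defined on $[0,\infty)$, then it is an isosceles tetrahedron.
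\end{theo}

Let $P$ be a convex polyhedron which is not an isosceles tetrahedron.
At a flat point of $P$, only countably many directions give a geodesic which hits a vertex or is closed.
So there is a geodesic $\gamma\colon\R\to P$ which is not closed.
All its self-intersections are transversal, and by Theorem \ref{simple} it is not injective on any half-line.

Following $\gamma$ up to its first self-intersection and shifting the parameter, we find $b_1>0$ such that $\gamma(b_1)=\gamma(0)$ and $\gamma$ is injective on $[0,b_1)$.
We then follow $\gamma$ backwards from $0$ until it first meets the part already drawn.
This gives $b_2>0$ and $m\in(-b_2,b_1)$ such that $\gamma$ is injective on $(-b_2,b_1)$ and
\[
\gamma(b_1)=\gamma(0)=:x_1,\qquad \gamma(-b_2)=\gamma(m)=:x_2.
\]
The case $m=0$, in which $x_1=x_2$, is allowed.
The graph $H=\gamma([-b_2,b_1])$ is the disjoint union of the closed arc $E_0$ of $\gamma$ between the parameters $0$ and $m$, and of the two open arcs
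\[
E_1=\gamma\big((\max\{0,m\},\,b_1)\big),\qquad
E_2=\gamma\big((-b_2,\,\min\{0,m\})\big).
\]

\begin{lemma}\label{decomposition}
Cutting $P$ along $H$ gives three cells $K_0$, $K_1$, $K_2$ with the following properties.
\begin{enumerate}
\item[\emph{(a)}] The cell $K_1$ is bounded by $\gamma([0,b_1])$ and its only corner is $x_1$. The cell $K_2$ is bounded by $\gamma([-b_2,m])$ and its only corner is $x_2$.
\item[\emph{(b)}] The cell $K_0$ has one or two corners, each lying at $x_1$ or $x_2$.
\item[\emph{(c)}] For $i=1,2$, the arc $E_i$ has $K_i$ on one side and $K_0$ on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $H$ is an interval with its two ends attached to interior points.
It is connected and has Euler characteristic $-1$, so it cuts $P$ into three discs.
Every point of $H$ is interior to an arc of $\gamma$ in $H$, so all the angles of these discs are at most $\pi$.
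Each disc has a corner, since otherwise its boundary would be a closed geodesic sharing an arc with $\gamma$.
By the Gauss--Bonnet formula each disc then has curvature less than $2\pi$.
The three curvatures add up to $4\pi$, so they are all positive, and the discs are cells.

The curve $\gamma([0,b_1])$ is simple and closed, and it is straight except at $x_1$.
Let $K_1$ be the side on which its angle is less than $\pi$.
The arc $\gamma((-b_2,0))$ is disjoint from this curve and lies outside $K_1$ near the parameter $0$, so it misses $K_1$ altogether.
Hence $K_1$ is one of the three cells.
The same argument with the direction of $\gamma$ reversed gives $K_2$, and proves (a).

Corners occur only at $x_1$ and $x_2$, and each end of the interval creates at most two of them.
One belongs to $K_1$ and one to $K_2$, which gives (b).
Finally, $E_1$ is contained in the simple closed curve $\partial K_1$ and is disjoint from $\partial K_2$, so the cell on its other side is $K_0$.
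The same holds for $E_2$.
\end{proof}

\section{Main theorem}\label{mainthm}

In this section we will combine the previous constructions.
An isosceles tetrahedron is already irreducible, so the following theorem answers Open Problem 18.9 of \cite{reshaping} for every convex polyhedron.

\begin{theo}\label{main}
Let $P$ be a convex polyhedron with $n$ vertices which is not an isosceles tetrahedron.
Then there is a sequence of $n-3$ mergings reducing $P$ to a doubly covered triangle $\Delta$, with the following properties.
\begin{enumerate}
\item The slit graph $\Lambda$ is a disjoint union of three trees, made of at most $2n-6$ geodesic arcs in total.
In particular $P\setminus\Lambda$ is connected and isometrically embedded in $\Delta$.
\item There is a tree $T^*\subset\Delta$ such that $\Delta\setminus T^*$ is a net, and such that the union $T$ of $\Lambda$ with the trace of $T^*$ is a tree on $P$.
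In particular $P\setminus T$ is a net of $P$, contained in the net of $\Delta$.
\end{enumerate}
\end{theo}

\subsection{The reduction}

Take the cells $K_0,K_1,K_2$ of Lemma \ref{decomposition} and choose a corner $y_i$ of each $K_i$.
Necessarily $y_1=x_1$ and $y_2=x_2$.
If $m>0$, then $E_0$ separates $K_1$ from $K_2$, so $K_0$ has sides $E_1$, $E_2$ and corners $x_1$, $x_2$.
In this case we take $y_0=x_1$.
If $m\leq0$, we take any corner of $K_0$.

Apply Proposition \ref{cell} to each pair $(K_i,y_i)$.
We get cells $K_i^*$ with vertices $w_i$, slit trees $\Lambda_i$ and arcs $g_i$.
The interiors of the $K_i$ are disjoint open subsets of $P$, so by Remark \ref{local} all these mergings can be made on $P$.
There are $n-3$ of them.
The result $\Delta$ is a convex polyhedron whose only vertices are $w_0,w_1,w_2$, that is, a doubly covered triangle.
Its slit graph is the disjoint union $\Lambda_0\cup\Lambda_1\cup\Lambda_2$.
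A forest does not disconnect the sphere, and so the first part of the theorem is proved.

\subsection{The net}

The graph $H$ has not been cut, and it divides $\Delta$ into the cells $K_i^*$.
Put
\[
T^*=E_0\cup g_0\cup g_1\cup g_2.
\]
Each $g_i$ runs in its own cell from $w_i$ to a point of $E_0$.
So $T^*$ is a tree containing the three vertices of $\Delta$.
By Proposition \ref{cell}(b), the trace of $g_i$ is a single arc in $K_i$ joining $E_0$ to $\Lambda_i$.
So $T$ is a tree as well.
Since $P\setminus T$ is isometrically embedded in $\Delta\setminus T^*$, it remains to prove that the latter is a net.

Let $F_i$ be the planar polygon obtained by cutting $K_i^*$ along $g_i$, as in Remark \ref{fan}.
For $i=1,2$ it is an isosceles triangle with base angles $\beta_i/2$, where $\beta_i<\pi$ is the angle of $K_i$ at $x_i$.
The polygon $F_0$ lies in a convex sector or a half-plane $Q$, whose boundary contains the sides of $K_0$.
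The development of $\Delta\setminus T^*$ is obtained by attaching $F_1$ and $F_2$ to $F_0$ along $E_1$ and $E_2$.
A developing map is open, so it is enough to check that the three polygons have disjoint interiors.

Suppose first that $m\leq0$.
Then $E_i$ is the whole base of $F_i$, for $i=1,2$.
The base angles are acute, so $F_i$ lies in the half-strip perpendicular to $E_i$ on the outer side of $Q$.
Every interior point of $F_i$ is therefore outside $Q$, and its nearest point in $Q$ belongs to $E_i$.
Since $E_1$ and $E_2$ are disjoint subsets of $\partial Q$, the three interiors are disjoint.

Suppose now that $m>0$.
Then $Q$ is the sector at $x_2$ spanned by $E_1$ and $E_2$.
On $P$ the angles at $x_2$ are $\pi$ for $K_1$ and $\beta_2$ for $K_2$, so the angle of $Q$ is $\pi-\beta_2$.
The plane is thus divided into three sectors with apex $x_2$: the sector $Q$, the half-plane on the other side of the line of $E_1$, and a sector of angle $\beta_2$ adjacent to $E_2$.
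The triangle $F_1$ has its base on the line of $E_1$, so it lies in the half-plane.
The triangle $F_2$ has a vertex at $x_2$, with angle $\beta_2/2$ and with one side along $E_2$, so it lies in the third sector.
Again the three interiors are disjoint.
This concludes the proof of Theorem \ref{main}. \qed

\section{Relation with previous constructions}

In this section we will compare our construction with the ones already known.

That a convex curve on a polyhedron lies on a cone, obtained by merging the vertices it encloses, was shown by O'Rourke and V\^{\i}lcu in \cite{conical}.
The closest earlier results to Proposition \ref{cell} are the spiral algorithms of \cite{reshaping}.
These give a slit tree in each of the two halves bounded by a simple closed quasigeodesic, a curve which exists by Pogorelov's theorem \cite{pogorelov}.
They work inwards from the boundary, using convex hulls or shortest enclosing polygons.
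Our construction chooses the last merging first.
Its additional feature is part (b) of Proposition \ref{cell}: the final vertex can be reached from any prescribed boundary point without creating a cycle.

The net in \cite{reshaping} depends on a conjecture about the vertices lying on the quasigeodesic.
We avoid this by using three cells instead of two.
Their boundaries contain no vertices, and each has curvature strictly less than $2\pi$, so each merges to exactly one vertex of the final triangle.

Splitting a surface along two shortest paths to a point of a cut locus is a known technique.
It is used by Itoh, Nara and V\^{\i}lcu in \cite{flattening} and in the cut locus partition lemma of \cite[Chapter 2]{reshaping}.
There each piece is closed up by gluing its two sides to each other, which preserves the cut locus.
Here the source is at infinity and each piece is completed by a flat sector.
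This changes the rays, and Lemma \ref{bisector} shows that the one we need is among the new ones.

Convex polyhedra were already known to have nets with cuts across faces, given by the source unfolding \cite{source} and the star unfolding \cite{star}.
The proof by Aronov and O'Rourke for the latter also replaces two vertices by one at each step.
What the second part of Theorem \ref{main} adds is that a net can always be obtained from a reduction, by unfolding the irreducible surface at its end.

Finally, the arcs along which we merge are simple geodesics, but they need not be shortest paths on the intermediate polyhedra.
We do not know whether Theorem \ref{main} remains true if shortest paths are required.

\end{document}
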